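\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sw}{\mathcal{S}_\omega(\mathbb{R})}
\newcommand{\Ss}{\mathcal{S}_\sigma(\mathbb{R})}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp loss of regularity for iterates of composition operators on Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of weights $\omega,\sigma$ and all polynomials $\psi$ of degree greater than one for which the iterates of the composition operator $C_\psi$ are equicontinuous from $\Sw$ to $\Ss$. This happens if and only if $\psi$ has no real fixed point and $\sigma(t^2\log t)=O(\omega(t))$. No subadditivity is assumed. Ariza, Fern\'andez and Galbis had treated $\sigma(t)=\omega(t^{1/a})$ with $\omega$ subadditive and $a>2$, and left the case $a=2$ open. It turns out that their theorem extends to $a=2$ exactly when $\omega(t\log t)=O(\omega(t))$, so it fails there for all the classical spaces $\Sigma_d$. Our method also answers a question of Albanese and Ariza on $m$-topologizability, and gives the exact loss of regularity of the resolvent. In particular, for $\psi(x)=x^2+\frac14$ and $|\mu|>1$, the operator $(\mu-C_\psi)^{-1}$ maps $\Sigma_d$ into $\Sigma_{d'}$ if and only if $d'>2d+2$.
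\end{abstract}

\section{Introduction}

The classes $\Sw$ of Bj\"orck \cite{bjorck} consist of functions whose decay and smoothness are both measured by a weight $\omega$. They include the Gelfand-Shilov spaces $\Sigma_d(\R)$. In contrast with the Schwartz class $\mathcal S(\R)$, the operator $C_\psi f=f\circ\psi$ defined by a polynomial $\psi$ of degree greater than one usually causes a loss of regularity on these classes. This loss can be bounded independently of the degree: if $\omega$ is subadditive and $\sigma(t)=\omega(t^{1/2})$, then $C_\psi$ maps $\Sw$ into $\Ss$ \cite[Theorem 4.4]{jmaa}. The purpose of this article is to find how much regularity has to be given up in order to control all the iterates $C_\psi^m=C_{\psi_m}$ at once. Here $\psi_m$ is the $m$-th iterate of $\psi$ and $\psi_0$ is the identity. Polynomial symbols and their fixed points are always real.

Fern\'andez, Galbis and Jord\'a \cite[Theorem 3.11]{fgj} proved that, for $\psi$ of degree greater than one, $C_\psi$ is power bounded on $\mathcal S(\R)$ precisely when $\psi$ has no fixed points. Ariza, Fern\'andez and Galbis \cite[Theorem 3.3]{afg} showed that the same condition characterizes the equicontinuity of $(C_{\psi_m})_m$ from $\Sw$ to $\Ss$ when $\omega$ is subadditive and $\sigma(t)=\omega(t^{1/a})$ with $a>2$. They left open the case $a=2$. Later, Albanese and Ariza \cite[Section 2]{aa} proved that for $a>2$ the iterates are always topologizable, and that they are not $m$-topologizable from $\Sigma_d(\R)$ to $\Sigma_{2d}(\R)$ if $\psi$ has a repelling fixed point. They asked what happens when the fixed points are not repelling, as for $x^2+\frac14$. For this last polynomial, \cite[Theorem 4.6]{afg} shows that the resolvent can map $\Sigma_d(\R)$ into $\Sigma_{d'}(\R)$ only if $d'\geq d+2$. Schindl \cite{schindl} extended that restriction to more general weights.

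Our main result is Theorem \ref{th:main}, in Section \ref{sec:power}. For arbitrary weights $\omega$ and $\sigma$, the iterates are equicontinuous from $\Sw$ to $\Ss$ if and only if $\psi$ has no fixed points and
\begin{equation}\label{eq:main}
\sigma(t^2\log t)=O(\omega(t))\quad\mbox{as }t\to\infty.
\end{equation}
This identifies the best target space (Corollary \ref{cor:best}) and settles the case $a=2$ (Corollary \ref{cor:a}). The question in \cite{aa} is answered in Corollary \ref{cor:mtop}. Section \ref{sec:spectrum} deals with the resolvent. Without fixed points its continuity is again characterized by (\ref{eq:main}). For polynomials of even degree with a single fixed point there is an additional loss, which depends on the multiplicity of that point (Theorem \ref{th:parabolic} and Corollary \ref{cor:gevrey}). The proofs rest on Section \ref{sec:polynomials}, where the bounds for $\psi_m^{(n)}$ used in \cite{afg} are replaced by sharp estimates for $\psi_m$ on small complex discs.
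\par\medskip
We now fix the notation. Weights are understood in the sense of Braun, Meise and Taylor \cite{bmt}.

\begin{definition}
A weight is a continuous non-decreasing function $\omega:[0,\infty[\to[0,\infty[$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\leq K(\omega(t)+1)$ for some $K\geq1$ and all $t\geq0$,
\item[$(\beta)$] $\int_0^\infty\frac{\omega(t)}{1+t^2}\,dt<\infty$,
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$,
\item[$(\delta)$] $\varphi_\omega(u)=\omega(e^u)$ is convex.
\end{itemize}
\end{definition}

By $(\alpha)$, for each $c\geq1$ there is $K_c\geq 1$ with $\omega(ct)\leq K_c(\omega(t)+1)$ for all $t\geq 0$. By $(\beta)$ and monotonicity, $\omega(t)=o(t)$. With $\varphi_\omega^\ast(y)=\sup_{u\geq0}(yu-\varphi_\omega(u))$ we put
$$
M^{\omega,\lambda}_n:=\exp\Big(\lambda\varphi_\omega^\ast\big(\tfrac n\lambda\big)\Big)=\sup_{s\geq1}s^ne^{-\lambda\omega(s)},\qquad n\in\N_0,\ \lambda>0.
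$$

\begin{definition}
$\Sw$ is the Fr\'echet space of all $f\in C^\infty(\R)$ such that, for all $\lambda>0$,
$$
\|f\|_{\omega,\lambda}:=\sup_{x\in\R}\ \sup_{n,q\in\N_0}\frac{(1+|x|)^q|f^{(n)}(x)|}{M^{\omega,\lambda}_{n+q}}<\infty.
$$
For $\omega(t)=t^{1/d}$, $d>1$, this space is $\Sigma_d(\R)$.
\end{definition}

If a compact set is contained in an open set $U\subset\R$, some function in $\Sw$ with compact support in $U$ equals $1$ near the compact set \cite{bmt}. As in \cite{aa}, the sequence $(C_{\psi_m})_m$ is called {\it $m$-topologizable} from $\Sw$ to $\Ss$ if for every $\nu>0$ there are $\lambda>0$ and $D\geq1$ such that $\|C_{\psi_m}f\|_{\sigma,\nu}\leq D^m\|f\|_{\omega,\lambda}$ for all $m\in\N$ and $f\in\Sw$.

The following properties are standard. We prove them in the form in which they will be used.

\begin{lemma}\label{lem:weights}
Let $\omega$ be a weight, let $\lambda,\lambda'>0$, and write $M_n^\lambda=M_n^{\omega,\lambda}$.
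\begin{itemize}
\item[(a)] $M^{\lambda+\lambda'}_{j+q}\leq M_j^\lambda M_q^{\lambda'}$, and $t^qM_j^\lambda\leq e^{\lambda\omega(t)}M^\lambda_{j+q}$ for $t\geq1$.
\item[(b)] $c^nM_n^{\lambda K_c}\leq e^{\lambda K_c}M_n^\lambda$ for $c\geq1$.
\item[(c)] For every $\tau\geq1$ there is $n(\tau)\in\N_0$ such that
$$
M^\lambda_{n(\tau)}\leq\tau^{n(\tau)+1}e^{-\lambda\omega(\tau)}\qquad\mbox{and}\qquad M_n^\lambda\leq\tau^n\ \mbox{ for }0\leq n\leq n(\tau).
$$
\end{itemize}
\end{lemma}
\begin{proof}
The first inequality in (a) is clear. For the second, note that $t^qs^je^{-\lambda\omega(t)-\lambda\omega(s)}\leq r^{j+q}e^{-\lambda\omega(r)}$ with $r=\max(s,t)$. Part (b) follows from $K_c\omega(s)\geq\omega(cs)-K_c$.

For (c), let $y\geq0$ be the right derivative of $\lambda\varphi_\omega$ at $\log\tau$ and let $n(\tau)=\lfloor y\rfloor$. By convexity, $s^ye^{-\lambda\omega(s)}\leq\tau^ye^{-\lambda\omega(\tau)}$ for all $s\geq1$, which gives the first inequality. Let $n\leq y$. If $s\geq\tau$ then $s^ne^{-\lambda\omega(s)}\leq s^{n-y}\tau^y\leq\tau^n$, and if $s\leq\tau$ the same bound is trivial.
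\end{proof}

Two polynomials are {\it linearly equivalent} if they are conjugate by an affine bijection of $\R$. By (b), composition with such a bijection is an automorphism of every space $\Sw$. Hence all the properties of $C_\psi$ studied below are invariant under linear equivalence.

\section{Estimates on iterated polynomials}\label{sec:polynomials}

In this section we find discs on which $\psi_m$ is controlled by its value at the center (Proposition \ref{prop:disc}), and points where $\psi_m'$ is as large as those discs allow (Proposition \ref{prop:expansion}). We start with two lemmas, one near infinity and one near a multiple fixed point. They express what the B\"ottcher and Fatou coordinates suggest (see \cite{milnor}), but we give direct proofs.

\begin{lemma}\label{lem:infinity}
Let $\psi$ be a monic polynomial of degree $N\geq2$. There is $R\geq8$ such that, for all $j\in\N_0$ and all real $w$ with $|w|\geq R$:
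\begin{itemize}
\item[(a)] $|\psi(w)|\geq2|w|$ and $(|w|/2)^{N^j}\leq|\psi_j(w)|\leq(2|w|)^{N^j}$.
\item[(b)] $|\psi_j(u)-\psi_j(w)|\leq|\psi_j(w)|$ whenever $u\in\C$ and $|u-w|\leq N^{-j}$.
\item[(c)] If $w\geq R$, then $\psi_j(w)\geq R$ and $\psi_j'(w)\geq N^j\psi_j(w)/(2w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be the complex zeros of $\psi$. Take $R\geq8$ such that $R\geq8|\zeta_h|$ for all $h$ and $\frac12|w|^N\leq|\psi(w)|\leq2|w|^N$ for $|w|\geq R$. Then $|\psi(w)|\geq 2|w|$, $|\psi(w)|/2\geq(|w|/2)^N$ and $2|\psi(w)|\leq(2|w|)^N$, and (a) follows by induction. For $w_i=\psi_i(w)$ we have $|w_i|\geq2^iR$, so
\begin{equation}\label{eq:zeros}
\Big|\frac{w_i}{w_i-\zeta_h}-1\Big|\leq\frac{2|\zeta_h|}{|w_i|}\leq\varepsilon_i:=2^{-i-2},\qquad\sum_{i\geq0}\varepsilon_i=\frac12.
\end{equation}

(b) Put $u_i=\psi_i(u)$ and $\eta_i=|u_i/w_i-1|$. From
$$
\frac{u_{i+1}}{w_{i+1}}=\prod_{h=1}^N\Big(1+\frac{u_i-w_i}{w_i-\zeta_h}\Big),
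$$
(\ref{eq:zeros}) and Bernoulli's inequality we get
$$
1+\eta_{i+1}\leq\big(1+(1+\varepsilon_i)\eta_i\big)^N\leq(1+\eta_i)^{N(1+\varepsilon_i)}.
$$
Therefore $\log(1+\eta_j)\leq e^{1/2}N^j\eta_0\leq e^{1/2}/8<\log2$, that is, $\eta_j<1$.

(c) Since $\psi>0$ on $[R,\infty[$, every $w_i$ is at least $R$. By (\ref{eq:zeros}), the real number $w_i\psi'(w_i)/w_{i+1}=\sum_hw_i/(w_i-\zeta_h)$ is at least $N(1-\varepsilon_i)$. We multiply over $0\leq i<j$ and use $\prod_i(1-\varepsilon_i)\geq\frac12$.
\end{proof}

Let $\psi$ have even degree $N\geq 2$ and at most one fixed point. This covers all the polynomials of degree greater than one without fixed points. The function $\psi(x)-x$ does not change sign, so a fixed point is a zero of even order $p$ of this function. We define
$$
\kappa(\psi)=0\ \mbox{ if there is no fixed point},\qquad\kappa(\psi)=\frac p{p-1}\in\,]1,2]\ \mbox{ otherwise}.
$$
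We call such a polynomial {\it normalized} if it is monic and its fixed point, if any, is $0$. In that case $\psi(x)>x$ unless $x$ is fixed. One can always normalize $\psi$ without changing $\kappa(\psi)$: conjugate by $x\mapsto b(x-x_\ast)$, where $b^{N-1}$ is the leading coefficient and $x_\ast$ is the fixed point (or $0$ if there is none).

The next proof uses the classical bounded distortion argument of one-dimensional dynamics (see \cite{dmvs}).

\begin{lemma}\label{lem:parabolic}
Let $\psi$ be normalized with $\psi(0)=0$, and let $\kappa=\kappa(\psi)$. There are $\delta,c\in\,]0,1[$ with $\psi(\delta/2)\leq\delta$ such that, whenever $\ell\in\N$ and $x,\psi(x),\dots,\psi_\ell(x)\in[-\delta,\delta]$:
\begin{itemize}
\item[(a)] $|\psi_\ell(z)|\leq1$ for all $z\in\C$ with $|z-x|\leq c\,\ell^{-\kappa}$.
\item[(b)] If $\psi_\ell(x)\geq\delta/2$, then $\psi_\ell'(x)\geq c\,\ell^{\kappa}$.
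\end{itemize}
\end{lemma}
\begin{proof}
Write $v(z)=\psi(z)-z=\alpha z^{k+1}+\cdots$, where $\alpha>0$, $k=p-1$ is odd and $\kappa=1+\frac1k$. Note that $y^{-k}-\psi(y)^{-k}\to k\alpha$ as $y\to0^+$. So we can choose $0<\delta\leq\frac14$ and $A\geq1$ such that
$$
\begin{array}{ll}
\psi'(y)\geq\frac12\ \mbox{ and }\ A^{-1}|y|^{k+1}\leq v(y)\leq|y| & \mbox{for }y\in[-\delta,\delta],\\[3pt]
y^{-k}-\psi(y)^{-k}\geq A^{-1} & \mbox{for }y\in\,]0,\delta],\\[3pt]
|v(z)|\leq A|z|^{k+1}\ \mbox{ and }\ |\psi''(z)|\leq A & \mbox{for }z\in\C,\ |z|\leq1.
\end{array}
$$
In particular $\psi(\delta/2)\leq\delta$.

Assume for the moment that $x\neq0$. The points $x_i=\psi_i(x)$, $i\leq\ell$, all have the sign of $x$. The numbers $v_i=v(x_i)=x_{i+1}-x_i$ satisfy $0<v_i\leq\delta$ and $\sum_{i<\ell}v_i\leq2\delta\leq\frac12$. For $i<\ell$ the mean value theorem gives $v_{i+1}/v_i=\psi'(y_i)\geq\frac12$ with $y_i\in[x_i,x_{i+1}]$. The bound on $\psi''$ then yields
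$$
\frac{v_{i+1}}{v_i}\leq\psi'(x_i)e^{2Av_i}\qquad\mbox{and}\qquad|\psi'(\zeta)|\leq\frac{v_{i+1}}{v_i}e^{4Av_i}\ \mbox{ for }|\zeta-x_i|\leq v_i.
$$
The first inequality implies
\begin{equation}\label{eq:distortion-1}
\psi_\ell'(x)\geq e^{-A}v_\ell/v_0.
\end{equation}
If $|z-x|\leq e^{-2A}v_0$, the second one shows by induction on $i\leq \ell$ that
$$
|\psi_i(z)-x_i|\leq v_i\exp\Big(-2A+4A\sum_{h<i}v_h\Big)\leq v_i.
$$
Consequently
\begin{equation}\label{eq:distortion-2}
|\psi_\ell(z)|\leq2\delta\leq1\quad\mbox{for }|z-x|\leq e^{-2A}v_0.
\end{equation}

(a) Let $\varepsilon=1/(6A)$. If $|x|\geq\varepsilon\ell^{-1/k}$, then $v_0\geq A^{-1}\varepsilon^{k+1}\ell^{-\kappa}$ and (\ref{eq:distortion-2}) applies. If $|x|<\varepsilon\ell^{-1/k}$, which includes $x=0$, and $|z-x|\leq\varepsilon\ell^{-\kappa}$, then $|z|\leq2\varepsilon\ell^{-1/k}$. For $|\zeta|\leq6\varepsilon\ell^{-1/k}$ we have $|\psi(\zeta)|\leq(1+\frac1\ell)|\zeta|$. By induction,
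$$
|\psi_i(z)|\leq2\varepsilon\ell^{-1/k}\Big(1+\frac1\ell\Big)^i\leq6\varepsilon\ell^{-1/k}\leq1,\qquad i\leq\ell.
$$

(b) Here all the $x_i$ are positive, so $x^{-k}\geq\sum_{i<\ell}(x_i^{-k}-x_{i+1}^{-k})\geq\ell/A$. Hence $v_0\leq A(A/\ell)^\kappa$, while $v_\ell\geq A^{-1}(\delta/2)^{k+1}$. We conclude by (\ref{eq:distortion-1}).
\end{proof}

Part (c) of the following result is essentially \cite[Proposition 2.4]{afg}. Part (b) takes the place of \cite[Proposition 2.5]{afg}.

\begin{proposition}\label{prop:disc}
Let $\psi$ be normalized of degree $N$ and let $\kappa=\kappa(\psi)$. There are $B\geq1$ and $m_0\in\N$ such that, for all $m\in\N_0$ and $x\in\R$, the number $Y=1+|\psi_m(x)|$ satisfies:
\begin{itemize}
\item[(a)] $1+|x|\leq BY$.
\item[(b)] $|\psi_m(z)-\psi_m(x)|\leq Y$ for all $z\in\C$ with $|z-x|\leq\big(B(m+1)^\kappa\log(eY)\big)^{-1}$.
\item[(c)] $Y\geq\exp(N^{m-m_0})$, provided that $\psi$ has no fixed points and $m\geq m_0$.
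\end{itemize}
\end{proposition}
\begin{proof}
Take $R$ from Lemma \ref{lem:infinity}. Part (a) holds for any $B\geq1+R$, because $|\psi_m(x)|\geq|x|$ when $|x|\geq R$.

Let $I=\emptyset$ if there is no fixed point, and otherwise let $I=[-\delta,\delta]$ with $\delta$ from Lemma \ref{lem:parabolic}. Then $b=\inf\{\psi(y)-y:y\notin I\}$ is positive. The orbit $x_i=\psi_i(x)$ is non-decreasing. Hence the indices with $x_i\in I$ are consecutive, and at most $2R/b+1$ indices satisfy $x_i\in\,]-R,R[\,\setminus I$. If $I=\emptyset$ and $m_0\geq2R/b+1$, it follows that $|x_{m_0}|\geq R$, and Lemma \ref{lem:infinity}(a) gives (c).

To prove (b), say that a polynomial $F$ is $\Lambda$-controlled at $y$, where $\Lambda\geq1$, if
$$
|F(z)-F(y)|\leq\Lambda|z-y|\quad\mbox{for all }z\in\C\mbox{ with }|z-y|\leq1/\Lambda.
$$
This property persists when $\Lambda$ increases. If moreover $G$ is $\Lambda'$-controlled at $F(y)$, then $G\circ F$ is $\Lambda\Lambda'$-controlled at $y$. There is $\Lambda_0$ such that $\psi$ is $\Lambda_0$-controlled at every point of $[-R,R]$. By Lemma \ref{lem:parabolic}(a) and the Schwarz lemma, $\psi_\ell$ is $(2\ell^\kappa/c)$-controlled at $y$ whenever $\ell\geq 1$ and $y,\dots,\psi_\ell(y)\in I$.

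Let $n$ be the least index in $\{0,\dots,m\}$ with $|x_n|\geq R$, and let $n=m$ if there is none. The passage from $x_0$ to $x_n$ consists of at most one block of steps inside $I$ and at most $2R/b+2$ further steps, each starting in $[-R,R]$. Thus $\psi_n$ is $B(m+1)^\kappa$-controlled at $x$, for some $B\geq 1+R$ depending only on $\psi$. For $z$ as in (b) we obtain
$$
|\psi_n(z)-x_n|\leq\frac1{\log(eY)}\leq1.
$$
If $n=m$ we are done. Otherwise $|x_n|\geq R$, and Lemma \ref{lem:infinity}(a) with $j=m-n$ gives $\log Y\geq N^j$. So Lemma \ref{lem:infinity}(b) applies to $w=x_n$ and $u=\psi_n(z)$.
\end{proof}

For the lower bounds we isolate the following property.

\begin{definition}
Let $\kappa\geq0$ and let $T\subset[8,\infty[$ be unbounded. A polynomial $\psi$ has property $(E_\kappa)$ on $T$ if there is $H\geq1$ such that, for every $t\in T$ and every integer $\ell\geq\log t$, one can find $m\in\N$, $x\in\R$ and $\rho>0$ satisfying:
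\begin{itemize}
\item[(i)] $m\leq H\ell$, $\psi_m(x)=t$ and $|\psi_m'(x)|\geq H^{-1}\ell^\kappa\,t\log t$.
\item[(ii)] $|\psi_m(z)-t|\leq2t$ for $|z-x|\leq\rho$, and $\rho|\psi_m'(x)|\geq t/H$.
\item[(iii)] Some real neighbourhood $U$ of $x$ has $\psi_i(U)\cap[t-1,t+1]=\emptyset$ for all $i\in\N_0\setminus\{m\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:expansion}
\begin{itemize}
\item[(a)] Every monic polynomial $\psi$ of degree $N\geq2$ has $(E_0)$ on a half-line.
\item[(b)] Let $\psi$ be normalized with $\psi(0)=0$, and let $\kappa=\kappa(\psi)$. Then $\psi$ has $(E_\kappa)$ on some unbounded set. If $\psi'$ has no zeros in $]0,\infty[$, this set can be taken to be a half-line.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $W\geq R$. If $w\in[R,W]$, $j\geq1$ and $t=\psi_j(w)$, then Lemma \ref{lem:infinity} gives
\begin{equation}\label{eq:escape}
j\leq N^j\leq\log t\leq N^j\log(2W),\qquad\psi_j'(w)\geq\frac{N^jt}{2W}\geq\frac{t\log t}{2W\log(2W)}.
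\end{equation}

(a) Let $W=\psi(R)$. Every $t\geq W$ lies in $[\psi_j(R),\psi_{j+1}(R)]$ for some $j\geq1$, so $t=\psi_j(w)$ with $w\in[R,W]$. We take $x=w$, $m=j$ and $\rho=N^{-j}$. Then (i) and (ii) follow from (\ref{eq:escape}) and Lemma \ref{lem:infinity}(b).

To check (iii), note that the orbit of $x$ is increasing and $\psi_{m-1}(x)\geq R$. Hence $\psi_i(x)\leq t/2<t-1$ for $i<m$, and $\psi_{m+1}(x)\geq2t>t+1$. The inequalities $\psi_i<t-1$ $(i<m)$ and $\psi_{m+1}>t+1$ persist near $x$, and $\psi$ maps $]t+1,\infty[$ into itself.

(b) Since $\psi(y)-y$ has a positive infimum on $[\delta/2,\infty[$, there are $n\in\N$ and $W$ with $\psi_n([\delta/2,\delta])\subset[R,W]$. Fix a compact interval $J\subset[\delta/2,\delta]$ on which $\psi_n'$ does not vanish, and put
$$
T=\bigcup_{j\geq1}\psi_{n+j}(J).
$$
If $\psi'$ has no positive zeros we take $J=[\delta/2,\delta]$. As $\psi(\delta/2)\in J$, consecutive intervals in the union then meet, and $T$ is a half-line.

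Let $t=\psi_{n+j}(y)$ with $y\in J$ and $j\geq 1$, and let $\ell\geq\log t$. By the intermediate value theorem, every $s>0$ has a preimage under $\psi$ in $]0,s[$. So there is $x>0$ with $x<\psi(x)<\dots<\psi_\ell(x)=y$. Put $m=\ell+n+j$, which is at most $(n+2)\ell$ by (\ref{eq:escape}). Lemma \ref{lem:parabolic}(b), (\ref{eq:escape}) and the chain rule give
$$
|\psi_m'(x)|\geq c\,\ell^\kappa\cdot\min_J|\psi_n'|\cdot\frac{t\log t}{2W\log(2W)},
$$
and (i) follows. For $\rho^{-1}=B(m+1)^\kappa\log(e(1+t))$, condition (ii) is a consequence of this inequality, of $m+1\leq(n+3)\ell$ and of Proposition \ref{prop:disc}(b). Condition (iii) is checked as in (a).
\end{proof}

\section{Equicontinuity and power boundedness}\label{sec:power}

We first convert the estimates of Section \ref{sec:polynomials} into upper and lower bounds for composition operators. From now on $\omega$ and $\sigma$ are arbitrary weights, and
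$$
\theta(t)=t^2\log(et),\qquad t\geq1.
$$

\begin{proposition}\label{prop:upper}
Let $\Psi$ be a polynomial, $Y(x)=1+|\Psi(x)|$, $Y_0=\inf_{\R}Y$ and $L\geq1$. Assume that, for every $x\in\R$, we have $1+|x|\leq LY(x)$ and
$$
|\Psi(z)-\Psi(x)|\leq Y(x)\quad\mbox{for all }z\in\C\mbox{ with }|z-x|\leq\big(L\log(eY(x))\big)^{-1}.
$$
Then, for all $\nu,\lambda>0$ and $f\in\Sw$,
$$
\|f\circ\Psi\|_{\sigma,\nu}\leq C\|f\|_{\omega,2\lambda+1}\sup_{t\geq Y_0}\exp\Big(\nu\sigma\big(6L\theta(t)\big)-\lambda\omega(t)\Big),
$$
where $C$ depends only on $\omega$ and $\lambda$.
\end{proposition}
\begin{proof}
We may assume $\|f\|_{\omega,2\lambda+1}=1$. Fix $x$ and write $y=\Psi(x)$, $Y=Y(x)$. By parts (a) and (c) of Lemma \ref{lem:weights} and by $(\gamma)$,
\begin{equation}\label{eq:decay}
|f^{(j)}(y)|\leq M_j^{\omega,\lambda}\inf_{q\in\N_0}\frac{M_q^{\omega,\lambda+1}}{Y^q}\leq M_j^{\omega,\lambda}\,Ye^{-(\lambda+1)\omega(Y)}\leq C_1M_j^{\omega,\lambda}e^{-\lambda\omega(Y)}.
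\end{equation}
Let $P$ be the Taylor polynomial of order $n$ of $f$ at $y$. Then $(f\circ\Psi)^{(n)}(x)=(P\circ\Psi)^{(n)}(x)$, and Cauchy's inequality for $P\circ\Psi$ on the disc in the hypothesis gives
\begin{equation}\label{eq:cauchy}
|(f\circ\Psi)^{(n)}(x)|\leq\big(L\log(eY)\big)^n\sum_{j=0}^n\frac{n!}{j!}\,|f^{(j)}(y)|\,Y^j.
\end{equation}
Given $s\geq1$, put $t=\max(s,Y,n)$. For $0\leq j\leq n$ and $q\in\N_0$ we have
$$
Y^q\big(\log(eY)\big)^n\,\frac{n!}{j!}\,s^jY^j\leq t^{q+n+j}\big(\log(et)\big)^n\leq\theta(t)^{n+q}.
$$
Also, since $\omega(n)=o(n)$,
$$
e^{-\lambda\omega(s)-\lambda\omega(Y)}\leq e^{\lambda\omega(n)}e^{-\lambda\omega(t)}\leq C_2e^ne^{-\lambda\omega(t)}.
$$
We insert (\ref{eq:decay}) in (\ref{eq:cauchy}) and recall that $M_j^{\omega,\lambda}=\sup_{s\geq1}s^je^{-\lambda\omega(s)}$. As $(n+1)e^n\leq6^n$ and $1+|x|\leq LY$, we arrive at
$$
(1+|x|)^q|(f\circ\Psi)^{(n)}(x)|\leq C_1C_2\sup_{t\geq Y_0}\big(6L\theta(t)\big)^{n+q}e^{-\lambda\omega(t)}.
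$$
It remains to use $u^{n+q}\leq M^{\sigma,\nu}_{n+q}e^{\nu\sigma(u)}$ with $u=6L\theta(t)$.
\end{proof}

The lower bound comes from test functions located at $t$ and oscillating with frequency $t$. The next lemma estimates the derivatives of their compositions.

\begin{lemma}\label{lem:oscillation}
Let $\Psi$ be a polynomial, $x\in\R$, $t=\Psi(x)\geq1$ and $\rho,H>0$. Assume that $|\Psi(z)-t|\leq2t$ for $|z-x|\leq\rho$ and that $\rho|\Psi'(x)|\geq t/H$. Then
$$
\big|(e^{\ii t\Psi})^{(n)}(x)\big|\geq\tfrac12\,|t\Psi'(x)|^n\qquad\mbox{for }0\leq n\leq\frac t{4H}.
$$
\end{lemma}
\begin{proof}
Put $\xi=t\Psi'(x)$ and write $\ii t(\Psi(x+h)-t)=\ii\xi h+\sum_{j\geq2}b_jh^j$. By Cauchy's inequalities, $|b_j|\leq2t^2\rho^{-j}$. If $\exp\big(\sum_{j\geq2}b_jh^j\big)=1+\sum_{j\geq2}\beta_jh^j$, Leibniz's rule gives
$$
(e^{\ii t\Psi})^{(n)}(x)=e^{\ii t^2}(\ii\xi)^n\Big(1+\sum_{j=2}^n\frac{n!}{(n-j)!}\,\frac{\beta_j}{(\ii\xi)^j}\Big).
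$$
Let $r=n/|\xi|$. Since $\rho|\xi|\geq t^2/H$, we have $r/\rho\leq1/(4t)$, and so
$$
\sum_{j\geq2}|b_j|r^j\leq2t^2\sum_{j\geq2}(4t)^{-j}\leq\frac16.
$$
The sum in the parentheses therefore has modulus at most $\sum_{j\geq2}|\beta_j|r^j\leq e^{1/6}-1<\frac12$.
\end{proof}

The idea of following a backward orbit, and of choosing the support so that only one iterate contributes, is taken from the proof of \cite[Theorem 4.6]{afg}. Here the support moves to infinity, and no use is made of the Borel map.

\begin{proposition}\label{prop:lower}
Let $\psi$ have property $(E_\kappa)$ on $T$. Assume that there are $\lambda>0$ and $D\geq1$ such that, for every $m\in\N$ and every compactly supported $f\in\Sw$, some pointwise convergent sum
$$
g=f\circ\psi_m+\sum_{i\in\N_0\setminus\{m\}}c_i\,f\circ\psi_i\qquad(c_i\in\C)
$$
belongs to $\Ss$ and satisfies $\|g\|_{\sigma,1}\leq D^m\|f\|_{\omega,\lambda}$. Then
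$$
\sigma\big(t^2\omega(t)^\kappa\log t\big)=O(\omega(t))\quad\mbox{as }t\to\infty,\ t\in T.
$$
\end{proposition}
\begin{proof}
Take $\chi\in\Sw$ supported in $[-1,1]$ and equal to $1$ near $0$. For $t\geq 1$ let $f_t(y)=e^{\ii ty}\chi(y-t)$. With $\lambda'=\lambda K_3$, Leibniz's rule and Lemma \ref{lem:weights}(a) give
\begin{align*}
(1+|y|)^q|f_t^{(n)}(y)|&\leq\|\chi\|_{\omega,\lambda'}(3t)^q\sum_{j=0}^n\binom njt^{n-j}M_j^{\omega,\lambda'}\\
&\leq\|\chi\|_{\omega,\lambda'}\,e^{\lambda'\omega(t)}\,3^{n+q}M_{n+q}^{\omega,\lambda'}.
\end{align*}
By Lemma \ref{lem:weights}(b), $\|f_t\|_{\omega,\lambda}\leq Ce^{\lambda'\omega(t)}$ with $C$ independent of $t$.

Let $t\in T$ be large and put $\ell=\lceil\omega(t)\rceil$, so that $\log t\leq\ell\leq2\omega(t)$. Take $m,x,\rho$ as in $(E_\kappa)$, and let $g$ correspond to $m$ and $f_t$. Since $m\leq2H\omega(t)$, we have $\|g\|_{\sigma,1}\leq e^{\Lambda\omega(t)}$ with $\Lambda$ independent of $t$. By (iii), $g=e^{\ii t\psi_m}$ near $x$. Put
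$$
\tau=\frac{t|\psi_m'(x)|}e\geq\frac{t^2\omega(t)^\kappa\log t}{eH},\qquad n_0=\Big\lfloor\frac t{4H}\Big\rfloor.
$$
By (ii) and Lemma \ref{lem:oscillation},
\begin{equation}\label{eq:test}
(e\tau)^n\leq2|g^{(n)}(x)|\leq2e^{\Lambda\omega(t)}M_n^{\sigma,1},\qquad0\leq n\leq n_0.
\end{equation}
Let $n(\tau)$ be given by Lemma \ref{lem:weights}(c) for the sequence $(M_n^{\sigma,1})_n$. If $n(\tau)\geq n_0$, then (\ref{eq:test}) with $n=n_0$ gives $e^{n_0}\leq2e^{\Lambda\omega(t)}$. This is impossible for large $t$, because $\omega(t)=o(t)$. So we may take $n=n(\tau)$ in (\ref{eq:test}), and we obtain
$$
\sigma(\tau)\leq\Lambda\omega(t)+\log(2\tau).
$$
By $(\gamma)$, $\log(2\tau)\leq\sigma(\tau)/2$ for large $t$. Thus $\sigma(\tau)\leq2\Lambda\omega(t)$, and condition $(\alpha)$ for $\sigma$ finishes the proof.
\end{proof}

We can now prove the main result. The argument that excludes fixed points is the one in \cite[Theorem 3.11]{fgj} and \cite[Theorem 3.3]{afg}.

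\begin{theorem}\label{th:main}
Let $\omega$ and $\sigma$ be weights and let $\psi$ be a polynomial of degree $N\geq2$. The following are equivalent:
\begin{enumerate}
\item $(C_{\psi_m})_m$ is an equicontinuous sequence of operators from $\Sw$ to $\Ss$.
\item For every $f\in\Sw$, the sequence $(f\circ\psi_m)_m$ lies in $\Ss$ and tends to $0$ there.
\item For every $f\in\Sw$, the means $A_nf=\frac1n\sum_{m=1}^nf\circ\psi_m$ form a bounded sequence in $\Ss$.
\item $\psi$ has no fixed points and $\sigma(t^2\log t)=O(\omega(t))$ as $t\to\infty$.
\end{enumerate}
In that case there is $c>0$, depending only on $\psi$, with the following property. For every $\nu>0$ there are $\lambda,C>0$ such that
\begin{equation}\label{eq:rate}
\|C_{\psi_m}f\|_{\sigma,\nu}\leq C\exp(-cN^m)\,\|f\|_{\omega,\lambda},\qquad m\in\N_0,\ f\in\Sw.
\end{equation}
\end{theorem}
\begin{proof}
$(4)\Rightarrow(\ref{eq:rate})$. We may assume that $\psi$ is normalized, and $\kappa(\psi)=0$. By Proposition \ref{prop:disc}, every $\psi_m$ satisfies the hypotheses of Proposition \ref{prop:upper} with $L=B$. By (4) and $(\alpha)$ there is $K$ such that $\sigma(6B\theta(t))\leq K(\omega(t)+1)$ for all $t\geq1$. Put $Y_m=\inf_x(1+|\psi_m(x)|)$. Proposition \ref{prop:upper} with $\lambda=\nu K+1$ and condition $(\gamma)$ give
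$$
\|f\circ\psi_m\|_{\sigma,\nu}\leq C'e^{-\omega(Y_m)}\|f\|_{\omega,2\nu K+3}\leq\frac{C''}{Y_m}\|f\|_{\omega,2\nu K+3}.
$$
By Proposition \ref{prop:disc}(c), this proves (\ref{eq:rate}) with $c=N^{-m_0}$.

Clearly (\ref{eq:rate}) implies (1) and (2), and each of these implies (3).

$(3)\Rightarrow(4)$. Choose $R'>0$ such that $|\psi(x)|\geq2|x|$ for $|x|\geq R'$. The set $X=\bigcap_{m\geq0}\psi_m^{-1}([-R',R'])$ is compact, $\psi(X)\subset X$, and $|\psi_m(x)|\to\infty$ for $x\notin X$. Suppose that $\psi$ has a fixed point. Then $X\neq\emptyset$. Let $b=\max X$ and take $f\in\Sw$ equal to $1$ on $X$. We have $A_nf(b)=1$ for all $n$, whereas $A_nf(x)\to0$ for every $x>b$. This is impossible, since by (3) the derivatives $(A_nf)'$ are uniformly bounded.

So $\psi$ has no fixed points, and we may assume it is monic. By the closed graph and Banach-Steinhaus theorems, there are $\lambda>0$ and $C\geq1$ with $\|A_mf\|_{\sigma,1}\leq C\|f\|_{\omega,\lambda}$ for all $m$ and $f$. The hypothesis of Proposition \ref{prop:lower} then holds with $g=mA_mf$ and $D=2C$. By Proposition \ref{prop:expansion}(a), $\psi$ has $(E_0)$ on a half-line, and (\ref{eq:main}) follows.
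\end{proof}

The theorem shows that there is a smallest admissible target space, which is the same for all polynomials without fixed points.

\begin{corollary}\label{cor:best}
Given a weight $\omega$, put $\widetilde\omega(s)=\omega\big(\sqrt{s/\log s}\,\big)$ for $s\geq e$ and $\widetilde\omega(s)=\omega(\sqrt e)$ for $0\leq s\leq e$. Then $\widetilde\omega$ is a weight. If $\psi$ has degree greater than one and no fixed points, then $(C_{\psi_m})_m$ is equicontinuous from $\Sw$ to $\Ss$ if and only if $\sigma=O(\widetilde\omega)$.
\end{corollary}
\begin{proof}
The function equal to $(u-\log u)/2$ for $u\geq1$ and to $1/2$ for $u\leq1$ is convex and non-decreasing. Composing it with $\varphi_\omega$ shows that $\widetilde\omega$ is non-decreasing and satisfies $(\delta)$. Condition $(\alpha)$ is inherited from $\omega$. So are $(\beta)$ and $(\gamma)$, because $\omega(s^{1/4})\leq\widetilde\omega(s)\leq\omega(s)$ for $s\geq e$. Finally, for $s=t^2\log t$ we have $\sqrt{s/\log s}\sim t/\sqrt2$, so (\ref{eq:main}) is equivalent to $\sigma=O(\widetilde\omega)$.
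\end{proof}

Next we return to the scale of weights considered in \cite{afg}.

\begin{corollary}\label{cor:a}
Let $\omega$ be a weight, $a\geq1$ and $\sigma(t)=\omega(t^{1/a})$. Let $\psi$ have degree greater than one and no fixed points. Then $(C_{\psi_m})_m$ is equicontinuous from $\Sw$ to $\Ss$
\begin{enumerate}
\item always, when $a>2$;
\item if and only if $\omega(t\log t)=O(\omega(t))$, when $a=2$;
\item if and only if $\omega(t^2)=O(\omega(t))$, when $1\leq a<2$.
\end{enumerate}
In particular, the iterates are equicontinuous from $\Sigma_d(\R)$ to $\Sigma_{d'}(\R)$ if and only if $d'>2d$, and $C_\psi$ is a power bounded operator on $\Sw$ if and only if $\omega(t^2)=O(\omega(t))$.
\end{corollary}
\begin{proof}
Condition (\ref{eq:main}) reads $\omega(h(t))=O(\omega(t))$ with $h(t)=t^{2/a}(\log t)^{1/a}$. If $a>2$, then $h(t)\leq t$ for large $t$. If $a=2$, then $h(t)\leq t\log t\leq h(h(t))$ for $t\geq e$. If $a<2$, then $t^{2/a}\leq h(t)\leq t^3$ for $t\geq e$, and by iteration $\omega(t^r)=O(\omega(t))$ holds for one $r>1$ if and only if it holds for all $r>1$. The statement on $\Sigma_d(\R)$ is immediate from (\ref{eq:main}).
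\end{proof}

Thus both answers occur for $a=2$. The answer is negative for $\omega(t)=t^{1/d}$, although each single iterate maps $\Sigma_d(\R)$ into $\Sigma_{2d}(\R)$. It is positive for a weight equal to $\exp(\sqrt{\log t})$ for large $t$, and for this weight no $a<2$ is admissible.

The obstruction at $a=2$ does not depend on the fixed points, and it persists if exponential growth in $m$ is allowed. This solves the problem posed at the end of \cite[Section 2]{aa}.

\begin{corollary}\label{cor:mtop}
Let $\psi$ be any polynomial of degree greater than one. If $(C_{\psi_m})_m$ is $m$-topologizable from $\Sw$ to $\Ss$, then (\ref{eq:main}) holds. In particular, the sequence is never $m$-topologizable from $\Sigma_d(\R)$ to $\Sigma_{2d}(\R)$.
\end{corollary}
\begin{proof}
The hypothesis passes from $\psi$ to $\psi_2$. The polynomial $\psi_2$ has even degree or positive leading coefficient, so it is linearly equivalent to a monic one. We may therefore assume that $\psi$ is monic, and apply Propositions \ref{prop:expansion}(a) and \ref{prop:lower} with $g=f\circ\psi_m$.
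\end{proof}

\section{Neumann series and spectrum}\label{sec:spectrum}

Let $\psi$ have degree greater than one. Assume that $|\mu|>1$, or that $\mu\neq0$ and $\psi$ has no fixed points. For $f\in\mathcal S(\R)$ the Neumann series
$$
R_\mu f=\sum_{m=0}^\infty\frac{f\circ\psi_m}{\mu^{m+1}}
$$
converges uniformly on $\R$, in the second case by Proposition \ref{prop:disc}(c). Its sum solves $\mu g-C_\psi g=f$. Any solution $g\in\mathcal S(\R)$ equals $R_\mu f$, as one sees by iterating the equation, since $\mu^{-m}g\circ\psi_m\to0$. Our first result is the sharp form of \cite[Proposition 4.3]{afg}.

\begin{proposition}\label{prop:resolvent}
Let $\psi$ have degree greater than one and no fixed points, and let $\mu\neq0$. Then $R_\mu(\Sw)\subset\Ss$ if and only if (\ref{eq:main}) holds. In that case $R_\mu:\Sw\to\Ss$ is continuous.
\end{proposition}
\begin{proof}
Sufficiency and continuity follow from (\ref{eq:rate}). Conversely, the inclusion and the closed graph theorem give $\|R_\mu f\|_{\sigma,1}\leq C\|f\|_{\omega,\lambda}$ for some $C$ and $\lambda$. After normalizing $\psi$, we apply Propositions \ref{prop:expansion}(a) and \ref{prop:lower} with $g=\mu^{m+1}R_\mu f$.
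\end{proof}

When there is one fixed point, an orbit may stay close to it for a long time before escaping to infinity. The expansions produced in the two stages multiply, and this leads to a stronger condition on the weights.

\begin{theorem}\label{th:parabolic}
Let $\psi$ be a polynomial of even degree $N\geq 2$, with leading coefficient $a_N$ and exactly one fixed point $x_\ast$. Let $\kappa=\kappa(\psi)$ and $|\mu|>1$. For weights $\omega$ and $\sigma$, consider the statements:
\begin{enumerate}
\item $\sigma\big(t^2\omega(t)^\kappa\log t\big)=O(\omega(t))$ as $t\to\infty$.
\item For all $\nu,\varepsilon>0$ there are $\lambda,C>0$ such that $\|C_{\psi_m}f\|_{\sigma,\nu}\leq Ce^{\varepsilon m}\|f\|_{\omega,\lambda}$ for all $m\in\N_0$ and $f\in\Sw$.
\item $R_\mu(\Sw)\subset\Ss$.
\item $(C_{\psi_m})_m$ is $m$-topologizable from $\Sw$ to $\Ss$.
\end{enumerate}
Then (1) implies (2), and (2) implies (3) and (4). Each of (3) and (4) implies
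\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\frac{\sigma\big(t^2\omega(t)^\kappa\log t\big)}{\omega(t)}<\infty.
\end{equation}
If $\psi'$ has no zeros on the half-line $\{x:a_N(x-x_\ast)>0\}$, which is always the case when $N=2$, then the four statements are equivalent.
\end{theorem}
\begin{proof}
We may assume that $\psi$ is normalized. The half-line in the statement becomes $]0,\infty[$, and for $N=2$ we get $\psi(x)=x+x^2$.

$(1)\Rightarrow(2)$. Let $B$ be as in Proposition \ref{prop:disc}. By (1) and $(\alpha)$ there are $K,t_0\geq1$ such that
$$
\sigma\big(6B\theta(s)\omega(s)^\kappa\big)\leq K\omega(s),\qquad s\geq t_0.
$$
Choose $0<\eta<1$ with $\nu K\eta\leq\varepsilon$. Given $t\geq1$ and $m\in\N_0$, let $s$ be the least number such that $s\geq t_0t/\eta$ and $\omega(s)\geq\eta(m+1)$. Since $\kappa\leq2$ and $\theta(s)\geq\eta^{-2}\theta(t)$, we have
$$
(m+1)^\kappa\theta(t)\leq\eta^{-2}\omega(s)^\kappa\theta(t)\leq\omega(s)^\kappa\theta(s).
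$$
By continuity, $\omega(s)=\max\{\eta(m+1),\omega(t_0t/\eta)\}$. Hence, with $\lambda=\nu KK_{t_0/\eta}$, which depends on neither $t$ nor $m$,
$$
\nu\sigma\big(6B(m+1)^\kappa\theta(t)\big)\leq\nu K\omega(s)\leq\varepsilon(m+1)+\lambda(\omega(t)+1).
$$
By Proposition \ref{prop:disc} we can apply Proposition \ref{prop:upper} to $\Psi=\psi_m$ with $L=B(m+1)^\kappa$. It gives $\|f\circ\psi_m\|_{\sigma,\nu}\leq Ce^{\varepsilon m}\|f\|_{\omega,2\lambda+1}$.

Statement (2) clearly implies (4). Taking $\varepsilon<\log|\mu|$, it also shows that the Neumann series converges absolutely in $\Ss$, which proves (3).

If (4) holds, the hypothesis of Proposition \ref{prop:lower} is satisfied with $g=f\circ\psi_m$. If (3) holds, it is satisfied with $g=\mu^{m+1}R_\mu f$, by the closed graph theorem. In both cases the estimate in (1) holds on the unbounded set $T$ of Proposition \ref{prop:expansion}(b). This gives (\ref{eq:liminf}), and it gives (1) when $T$ is a half-line.
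\end{proof}

For the classical spaces no assumption on the critical points is needed.

\begin{corollary}\label{cor:gevrey}
Let $\psi$ have even degree $N\geq 2$ and exactly one fixed point, which is a zero of order $p$ of $\psi(x)-x$. For $|\mu|>1$ and $d,d'>1$,
$$
R_\mu\big(\Sigma_d(\R)\big)\subset\Sigma_{d'}(\R)\quad\Longleftrightarrow\quad d'>2d+\frac p{p-1}.
$$
The same inequality characterizes the $m$-topologizability of $(C_{\psi_m})_m$ from $\Sigma_d(\R)$ to $\Sigma_{d'}(\R)$. For $\psi(x)=x^2+\frac14$ it reads $d'>2d+2$.
\end{corollary}
\begin{proof}
The quotient in (\ref{eq:liminf}) equals $t^{(2d+\kappa-d')/(dd')}(\log t)^{1/d'}$. It tends to $0$ if $d'>2d+\kappa$ and to $\infty$ otherwise.
\end{proof}

For $\psi(x)=x^2+\frac14$ and $|\mu|>1$, the first part of \cite[Theorem 4.6]{afg} states that $R_\mu(\Sw)\not\subset\Sigma_{d'}(\R)$ for $d'<2$ and every strong weight $\omega$. The exact range is $d'\leq4$, and it is valid for all weights. Indeed, for such $d'$ the inclusion would give $t^2\omega(t)^2\log t=O(\omega(t)^4)$ by Theorem \ref{th:parabolic}, contrary to $\omega(t)=o(t)$. For $d'>4$ the inclusion holds with $\omega(t)=t^{1/d}$ and $d$ close to $1$.

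Finally we consider weights for which no regularity is lost, such as $\omega(t)=(\max\{0,\log t\})^r$ with $r>1$. For these powers of the logarithm, \cite[Corollary 4.7]{afg} shows that the spectrum contains the punctured closed unit disc as soon as $\psi$ has a fixed point. We can now compute the spectrum when the degree is even and the fixed point is unique. For $x^2+\frac14$ acting on $\mathcal S(\R)$ the corresponding result is \cite[Theorem 3.3]{advances}, and the orbit argument below goes back to that paper.

\begin{corollary}
Let $\omega$ be a weight with $\omega(t^2)=O(\omega(t))$, and let $\psi$ have even degree $N\geq 2$ and exactly one fixed point. Then $C_\psi$ is continuous on $\Sw$ and its spectrum is $\{\mu\in\C:|\mu|\leq1\}$.
\end{corollary}
\begin{proof}
We may assume that $\psi$ is normalized. Since $t^2\omega(t)^\kappa\log t\leq t^5$ for large $t$, statement (1) of Theorem \ref{th:parabolic} holds with $\sigma=\omega$. By statement (2), $C_\psi$ is continuous on $\Sw$, and $R_\mu$ is a continuous inverse of $\mu-C_\psi$ for $|\mu|>1$.

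The operator $C_\psi$ is not injective, because $\psi(\R)$ is a half-line. The operator $1-C_\psi$ is not surjective, because all functions in its range vanish at $0$. Let now $0<|\mu|\leq1$, $\mu\neq1$. Take an increasing sequence $(y_i)_{i\in\mathbb Z}$ of positive numbers with $y_{i+1}=\psi(y_i)$, so that $y_i\to0$ as $i\to-\infty$. Choose $f\in\Sw$ supported in $]y_{-1},y_1[$ with $f(y_0)=1$, and suppose that $\mu g-C_\psi g=f$ with $g\in\Sw$. Then $g(y_1)=\mu^{-i}g(y_{i+1})$ for $i\geq0$, and this tends to $0$ by Lemma \ref{lem:infinity}(a). Hence $g(y_1)=0$ and $g(y_{-i})=\mu^{-i-1}$ for all $i\geq0$. This sequence does not converge, which contradicts the continuity of $g$ at $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aa} A.A. Albanese, H. Ariza, {\it Topologizability and related properties of the iterates of composition operators in Gelfand-Shilov classes}, arXiv:2503.23906.

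\bibitem{jmaa} H. Ariza, C. Fern\'andez, A. Galbis, {\it Composition operators on Gelfand-Shilov classes}, J. Math. Anal. Appl. 531 (2024); arXiv:2301.06353.

\bibitem{afg} H. Ariza, C. Fern\'andez, A. Galbis, {\it Iterates of composition operators on global spaces of ultradifferentiable functions}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 119 (2025); arXiv:2405.17033.

\bibitem{bjorck} G. Bj\"orck, {\it Linear partial differential operators and generalized distributions}, Ark. Mat. 6 (1966), 351--407.

\bibitem{bmt} R.W. Braun, R. Meise, B.A. Taylor, {\it Ultradifferentiable functions and Fourier analysis}, Results Math. 17 (1990), 206--237.

\bibitem{fgj} C. Fern\'andez, A. Galbis, E. Jord\'a, {\it Dynamics and spectra of composition operators on the Schwartz space}, J. Funct. Anal. 274 (2018), 3503--3530.

\bibitem{advances} C. Fern\'andez, A. Galbis, E. Jord\'a, {\it Spectrum of composition operators on $\mathcal S(\R)$ with polynomial symbols}, Adv. Math. 365 (2020), 107052.

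\bibitem{dmvs} W. de Melo, S. van Strien, {\it One-Dimensional Dynamics}, Springer, 1993.

\bibitem{milnor} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{schindl} G. Schindl, {\it Generalized upper and lower Legendre conjugates for Braun-Meise-Taylor weight functions}, arXiv:2505.17725.

\end{thebibliography}

\end{document}
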